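\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Reduced cohomology of wap representations]{An elementary proof of the vanishing theorem for weakly almost periodic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\redcohom}{\bar{H}_c}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Bader, Rosendal and Sauer proved that, for weakly almost periodic coefficients, restriction to a subgroup is zero in reduced cohomology whenever the centralizer of the subgroup fixes no non-zero vector. Their proof rests on the Ryll-Nardzewski fixed point theorem and on Krein's theorem about weakly compact convex hulls. We give a short, self-contained proof that needs neither. Weak compactness is handled by a single sequence, chosen with the Hahn--Banach theorem.
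\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V$ is a real or complex Banach space. We call $V$ a \emph{Banach $G$-module} if the group $G$ acts on it by bounded linear operators, and we write $V^G$ for the space of invariant vectors. When $G$ is a topological group, the module is \emph{continuous} if all orbit maps $g\mapsto gv$ are norm continuous.

\begin{defin}
A Banach $G$-module is \emph{weakly almost periodic (wap)} if the weak closure of each orbit is weakly compact.
\end{defin}

On a wap module, $\sup_{g\in G}\norm{gv}$ is an equivalent invariant norm, by the uniform boundedness principle. We therefore assume from now on that the action on a wap module is isometric.

Our aim is a simpler proof of the following theorem of U.~Bader, C.~Rosendal and R.~Sauer \cite[Theorem~2]{brs}. The case of degree one, for unitary representations of locally compact groups, goes back to Y.~Shalom \cite{shalom}.

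\begin{thm}\label{thm: main}
Let $V$ be a continuous wap Banach module over a topological group $G$. Let $N,C\leqslant G$ be subgroups that commute elementwise, and suppose that $V^C=\{0\}$. Then, in each degree $n\geqslant 0$, restriction induces the zero map
\[
\redcohom^n(G,V)\to\redcohom^n(N,V).
\]

In particular, let $\alpha$ be a continuous affine isometric action of $G$ whose linear part is the module $V$. Then $N$ almost fixes a point: given a compact set $L\subseteq N$ and $\eps>0$, some $p\in V$ satisfies $\norm{\alpha(g)p-p}\leqslant\eps$ for all $g\in L$.
\end{thm}

As in \cite{brs}, we average a cocycle over $C$. This preserves the class of its restriction to $N$, and the whole difficulty is to show that the averages can be made small. In \cite{brs} this is delegated to two substantial results. Krein's theorem shows that the closed convex hull of an orbit is weakly compact, and the theorem of C.~Ryll-Nardzewski \cite{ryll} then provides a fixed point in it.

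The standard proof of the latter, by I.~Namioka and E.~Asplund \cite{na}, combines a reduction to the separable case with the Baire and Krein--Milman theorems. E.~Glasner and M.~Megrelishvili \cite{gm} use instead Furstenberg's theorem on distal systems and the fragmentability of weakly compact sets, which they derive from Namioka's joint continuity theorem. The route closest to ours is to show that a minimal weakly compact invariant set is norm compact, and then to use the geometry of norm compact sets. It is followed by A.~Wi\'snicki in \cite[Lemma~2.3 and Theorem~4.1]{wis1}, where the compactness step is attributed to Hsu and to Lau and Takahashi, and in \cite[Lemma~3.3 and Remark~3.6]{wis2}. The first of these arguments obtains compactness from separability and Baire's theorem, and the second quotes fragmentability.

The simplification is in Lemma~\ref{lem: compact} below. We ask only that a relatively weakly open set lie near a finite-dimensional subspace, rather than that it have small diameter. This is enough for compactness. If it fails, one immediately obtains a triangular system of vectors and functionals, as in R.~C.~James's criterion \cite{james}, and a weakly compact set contains no such system. Thus no separable reduction, category argument, extreme point or measure is needed. Krein's theorem is not needed either, since we use compactness of a convex hull only for a set already known to be totally bounded. Apart from the renorming above, the tools are Zorn's lemma and the Hahn--Banach theorem.

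\begin{rem}
We claim no novelty for the statements of the lemmas, and we do not reprove the general Ryll-Nardzewski theorem for distal semigroups. Lemma~\ref{lem: fixed} is a case of S.~Kakutani's theorem \cite{kakutani}, proved by the classical averaging argument of M.~Brodski\u{\i} and D.~Milman \cite{bm} and R.~DeMarr \cite{demarr}. Lemmas~\ref{lem: average} and~\ref{lem: prism} are the forms we need of the two lemmas in \cite{brs}. All four are proved in full.

Other approaches are known under additional hypotheses. K.~Das and R.~Tessera \cite[Proposition~3.3]{dt} treat degree one and a central infinite cyclic subgroup by the mean ergodic theorem. C.~Rosendal \cite[Theorem~9.3]{rosendal} uses a strictly convex renorming to obtain a stronger statement for separable reflexive modules over discrete groups.
\end{rem}

\section{Wap representations: compact sets and invariant vectors}

We use two consequences of the Hahn--Banach theorem. First, norm closed convex sets are weakly closed. Second, if $E\subseteq V$ is a linear subspace and $\dist(x,E)>\eps>0$, then some $\psi\in V^*$ of norm one vanishes on $E$ and satisfies $|\psi(x)|>\eps$.

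\begin{lem}\label{lem: compact}
Let $V$ be a wap Banach $C$-module and $v\in V$. Then $\cconv(Cv)$ contains a non-empty, norm compact, convex, $C$-invariant set.
\end{lem}

\begin{proof}
By Zorn's lemma, the weak closure of $Cv$ contains a minimal non-empty weakly compact invariant set $M$. The set $Q=\cconv(M)$ is bounded and invariant, and it lies in $\cconv(Cv)$ because the latter is weakly closed. We show that $Q$ is norm compact.

Fix $\eps>0$. Call $A\subseteq V$ \emph{thin} if there is a finite-dimensional subspace $E$ with $\dist(x,E)\leqslant\eps$ for all $x\in A$. Thinness passes to $C$-translates, finite unions and closed convex hulls. A bounded set that is thin for every $\eps$ is totally bounded, so it suffices to prove that $M$ is thin.

Suppose it is not. If $U\subseteq M$ is non-empty and relatively weakly open, then $M\setminus CU$ is empty by minimality, so finitely many translates of $U$ cover $M$. Hence no such $U$ is thin. Starting with $U_1=M$, we may therefore choose recursively a point $x_n\in U_n$ at distance greater than $\eps$ from $\operatorname{span}\{x_1,\ldots,x_{n-1}\}$, a functional $\psi_n$ of norm one that vanishes on this span and has $|\psi_n(x_n)|>\eps$, and set
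\[
U_{n+1}=\{x\in U_n : |\psi_n(x)|>\eps\}.
\]
This set is again relatively weakly open, and it contains $x_n$. By construction,
\[
\psi_n(x_m)=0\quad\text{for } m<n,
\qquad
|\psi_n(x_m)|>\eps\quad\text{for } m\geqslant n.
\]

Let $x\in M$ be a weak cluster point of $(x_m)$. The second relation gives $|\psi_n(x)|\geqslant\eps$ for all $n$. On the other hand, the subspace $\{w\in V:\psi_n(w)\to0\}$ is norm closed, since $\norm{\psi_n}=1$, and is thus weakly closed. It contains every $x_m$ by the first relation, so it contains $x$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem: fixed}
Let $C$ act on $V$ by linear isometries. Then every non-empty, norm compact, convex, $C$-invariant set $Q$ meets $V^C$.
\end{lem}

\begin{proof}
The function $y\mapsto\diam(Cy)=\sup_{h\in C}\norm{y-hy}$ is $2$-Lipschitz, so it attains its minimum $d$ on $Q$ at some point $y$. Suppose $d>0$. Choose a finite $d/2$-net $y_1,\ldots,y_m\in Cy$ for $Cy$, and put $z=\frac1m\sum_i y_i\in Q$. Each $w\in Cy$ is within $d$ of all the $y_i$ and within $d/2$ of one of them, so
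\[
\norm{z-w}\leqslant d-\frac{d}{2m}.
\]
This bound persists when $w$ is a convex combination of points of $Cy$, and in particular when $w=hz$ with $h\in C$. Then $\diam(Cz)<d$, which is impossible. So $d=0$ and $y\in V^C$.
\end{proof}

\section{A lemma about small averages}

Write $\Delta_C$ for the set of operators on $V$ that are finite convex combinations $\sum_i\lambda_ih_i$ of elements $h_i\in C$. It consists of contractions and is closed under composition.

\begin{lem}\label{lem: average}
Let $V$ be a wap Banach $C$-module with $V^C=\{0\}$. Given a norm compact set $K\subseteq V$ and $\eps>0$, some $\delta\in\Delta_C$ satisfies $\norm{\delta v}\leqslant\eps$ for all $v\in K$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem: compact} and~\ref{lem: fixed}, for every $v\in V$ the set $\cconv(Cv)=\overline{\Delta_Cv}$ contains an invariant vector, which must be $0$. Let $v_1,\ldots,v_m$ be an $\eps/2$-net for $K$, and choose $\delta_1,\ldots,\delta_m\in\Delta_C$ in turn so that
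\[
\norm{\delta_i(\delta_{i-1}\cdots\delta_1v_i)}\leqslant\eps/2.
\]
The contraction $\delta=\delta_m\cdots\delta_1$ satisfies $\norm{\delta v_i}\leqslant\eps/2$ for all $i$, and hence $\norm{\delta v}\leqslant\eps$ on $K$.
\end{proof}

\section{Continuous cohomology and centralizers}

Let $V$ be a continuous Banach $G$-module. An \emph{$n$-cochain} is a continuous map $c\colon G^{n+1}\to V$ with $c(gx_0,\ldots,gx_n)=g\,c(x_0,\ldots,x_n)$ for all $g,x_0,\ldots,x_n\in G$. Its differential is
\[
\partial c(x_0,\ldots,x_{n+1})=\sum_{i=0}^{n+1}(-1)^ic(x_0,\ldots,\widehat{x_i},\ldots,x_{n+1}).
\]
Let $Z^n(G,V)$ and $B^n(G,V)$ be the spaces of cocycles and coboundaries, with $B^0(G,V)=\{0\}$. The \emph{reduced continuous cohomology} is
\[
\redcohom^n(G,V)=Z^n(G,V)\big/\,\overline{B^n(G,V)},
\]
where the closure is taken in the compact-open topology, that is, under uniform convergence on compact sets. For $N\leqslant G$, the restriction map is induced by $c\mapsto c_N:=c|_{N^{n+1}}$.

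The next lemma is the usual prism identity.

\begin{lem}\label{lem: prism}
If $c\in Z^n(G,V)$ and $h\in G$ centralizes $N$, then $h\circ c_N-c_N\in B^n(N,V)$.
\end{lem}

\begin{proof}
A $0$-cocycle is constant with value in $V^G$, which settles the case $n=0$. For $n\geqslant1$, define $b\colon N^n\to V$ by
\[
b(x_0,\ldots,x_{n-1})=\sum_{k=0}^{n-1}(-1)^kc(x_0,\ldots,x_k,hx_k,\ldots,hx_{n-1}).
\]
This map is continuous, and it is $N$-equivariant because $h$ centralizes $N$. For $x=(x_0,\ldots,x_n)\in N^{n+1}$, expand the identity
\[
0=\sum_{k=0}^n(-1)^k\,\partial c(x_0,\ldots,x_k,hx_k,\ldots,hx_n).
\]
In the $k$-th summand, omitting $x_k$ or $hx_k$ contributes
\[
c(x_0,\ldots,x_{k-1},hx_k,\ldots,hx_n)-c(x_0,\ldots,x_k,hx_{k+1},\ldots,hx_n).
\]
These contributions telescope to $c(hx_0,\ldots,hx_n)-c(x)=h\,c(x)-c(x)$. Omitting $x_i$ with $i<k$ gives the negative of the term of index $k-1$ in $(-1)^ib(x_0,\ldots,\widehat{x_i},\ldots,x_n)$, while omitting $hx_i$ with $i>k$ gives the negative of its term of index $k$. So the remaining contributions add up to $-\partial b(x)$, and $h\circ c_N-c_N=\partial b$.
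\end{proof}

\section{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $c\in Z^n(G,V)$, let $L\subseteq N^{n+1}$ be compact and let $\eps>0$. Since $V$ is also wap as a $C$-module, Lemma~\ref{lem: average} applies to $K=c(L)$. It gives $\delta=\sum_i\lambda_ih_i\in\Delta_C$ with $\norm{\delta c(x)}\leqslant\eps$ for all $x\in L$. By Lemma~\ref{lem: prism},
\[
c_N-\delta\circ c_N=\sum_i\lambda_i\,(c_N-h_i\circ c_N)
\]
is a coboundary, and on $L$ it differs from $c_N$ by at most $\eps$. Thus $c_N\in\overline{B^n(N,V)}$, which proves the first assertion.

For the assertion about $\alpha$, let $L\subseteq N$ be compact, and take $\delta=\sum_i\lambda_ih_i$ from Lemma~\ref{lem: average} for $K=\{\alpha(g)0:g\in L\}$. As in \cite{dt}, consider the corresponding average $p=\sum_i\lambda_i\,\alpha(h_i)0$. Each $g\in L$ commutes with the $h_i$, so
\[
\alpha(g)p-p=\sum_i\lambda_i\bigl(\alpha(h_i)\alpha(g)0-\alpha(h_i)0\bigr)=\delta\bigl(\alpha(g)0\bigr),
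\]
and this vector has norm at most $\eps$.
\end{proof}

\end{document}
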